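\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\rho}{\varrho}

\begin{document}
\title{On the largest density of a set without geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\ge 3$, let $\alpha_k$ be the supremum of the natural densities of the sets of positive integers that contain no $k$-term geometric progression. Since 1960, the best lower bound for $\alpha_3$ has been the density $\rho_3=0.71974\ldots$ of Rankin's greedy set. The analogous set for $k$ terms has a density $\rho_k$, and it has been an open problem whether these sets are optimal.

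We show that they never are: $\alpha_k>\rho_k$ for every $k\ge 3$. The supremum is attained, but not by any set that follows the greedy rule at all but finitely many primes. In the other direction, we prove that $\alpha_3<3/4$, improving on McNew's bound $0.772059$; that $\alpha_3$ is strictly smaller than the corresponding supremum of upper densities; and that $\alpha_k=1-2^{-k}-2\cdot 3^{-k}+O(4^{-k})$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Arithmetic and geometric progressions behave very differently with respect to density. The former occur in every set of positive density, whereas the squarefree numbers contain no three terms of the latter. This leads to the extremal constants
\[
\alpha_k:=\sup_A \dd(A)\qquad\text{and}\qquad \overline{\alpha}_k:=\sup_A\overline{\dd}(A).
\]
Here $A$ runs over the sets of positive integers with no $k$-term geometric progression of rational ratio, $\overline{\dd}$ is the upper asymptotic density, and in the first supremum the natural density $\dd(A)$ is required to exist.

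The subject goes back to R.~A.~Rankin \cite{Ra}. The $p$-adic valuations of a geometric progression form an arithmetic progression, so it is enough to confine all exponents in the prime factorization to a set without arithmetic progressions. For $k=3$, the greedy choice of exponents gives a set of density
\[
\rho_3=\frac1{\zeta(2)}\prod_{i\ge1}\frac{\zeta(3^i)}{\zeta(2\cdot3^i)}=0.719745\ldots
\]
The greedy sets for general $k$, whose densities we denote by $\rho_k$, were studied by B.~E.~Brown and D.~M.~Gordon \cite{BG}.

Most later work concerns $\overline\alpha_k$. Upper bounds are due to J.~Riddell \cite{Ri}, Brown and Gordon \cite{BG}, M.~Beiglb\"ock, V.~Bergelson, N.~Hindman and D.~Strauss \cite{BBHS}, M.~B.~Nathanson and K.~O'Bryant \cite{NO}, and O'Bryant \cite{OB}. For three terms, N.~McNew \cite[Theorem 4.5]{Mc} proved that
\[
0.730027<\overline\alpha_3<0.772059.
\]
His lower bound comes from sets that are dense only at widely separated scales, and so it says nothing about $\alpha_3$. Nathanson and O'Bryant \cite[\S\,3]{NO} ask for the value of $\alpha_k$, and McNew \cite[\S\,1]{Mc} records that Rankin's construction remains the best lower bound for $\alpha_3$; see also \cite{Be}. To our knowledge, it has not been decided for any $k$ whether $\alpha_k=\rho_k$, and $0.772059$ is also the best available upper bound for $\alpha_3$.

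Our main result is that $\alpha_k>\rho_k$ for every $k\ge3$. The closest earlier construction is \cite[Theorem 3.2]{Mc}, where the greedy set is beaten in the weaker problem of avoiding \emph{integer} ratios, by trading integers of the form $30m$ for several of their multiples. As McNew points out, the new elements then create progressions of non-integer ratio, such as $2/3$. We borrow from him the idea of trading an element for its multiples. To deal with rational ratios, we make all new elements share one forbidden exponent and spread the gain over a very large number of primes.

The gain so obtained is explicit but minute, and we do not find the exact value of $\alpha_k$. We do, however, narrow its range from above, by an argument which shows that $\alpha_k$ must be close to $\rho_k$.

\subsection*{Plan of the paper}
Section \ref{sec:weights} converts the problem into one about sums of reciprocals of smooth numbers. The greedy set is beaten in \S\,\ref{sec:lower} (Theorem \ref{th:main}). Upper bounds for large $k$ and for $k=3$ follow in \S\,\ref{sec:upper} (Theorems \ref{th:large} and \ref{th:three}). In \S\,\ref{sec:extremal} we prove that $\alpha_k$ is attained and that $\alpha_3<\overline\alpha_3$ (Theorems \ref{th:attained} and \ref{th:gap}). Some questions are collected in \S\,\ref{sec:closing}.

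\subsection*{Generalities}
We write $\NN$ for the positive integers, $p$ and $\ell$ for primes, and $v_p$ for the $p$-adic valuation. An integer $k\ge3$ is fixed throughout, and implied constants are absolute. A \emph{progression} is a sequence $a,ar,\ldots,ar^{k-1}$ in $\NN$, where $r\ne1$ is a positive rational. A set containing no progression is \emph{progression-free}. Arithmetic progressions are always named as such.

For $X,Y\subseteq\NN$ we put $XY:=\{xy:x\in X,\ y\in Y\}$. If $P$ is a finite set of primes, then $\gen P$ is the set of positive integers with no prime factor outside $P$, and $\delta(P):=\prod_{p\in P}(1-1/p)$. Finally, $z_+:=\max(z,0)$.

\section{Weights and sets of finite type}\label{sec:weights}
Let $E_k$ be obtained by running through $0,1,2,\ldots$ and keeping each number that does not complete a $k$-term arithmetic progression with the numbers already kept. A $k$-term arithmetic progression inside $[0,2k-3]$ has difference $1$ and hence passes through $k-1$. It follows that
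\begin{equation}\label{eq:start}
E_k\cap[0,2k-3]=\{0,1,\ldots,2k-3\}\setminus\{k-1\}.
\end{equation}
For prime $k$, it is classical that $E_k$ consists of the numbers with no digit $k-1$ in base $k$. We set
\[
R_k:=\{n\in\NN: v_p(n)\in E_k\text{ for all }p\},\qquad
\rho_k(p):=\Bigl(1-\frac1p\Bigr)\sum_{a\in E_k}p^{-a},
\]
and $\rho_k:=\prod_p\rho_k(p)$. Note that $1-p^{-2}\le\rho_k(p)\le1$.

Dilation by $n$ divides densities by $n$, which suggests the first of the following notions.

\begin{definition}
The \emph{weight} of $X\subseteq\NN$ is $w(X):=\sum_{x\in X}1/x$. For a finite set $P$ of primes, $W(P)$ is the supremum of $w(V)$ over the progression-free sets $V\subseteq\gen P$.
\end{definition}

\begin{definition}
Let $M_P$ be the set of elements of $R_k$ with no prime factor in $P$. A set is of \emph{finite type} if it equals $VM_P$ for some finite set $P$ of primes and some progression-free $V\subseteq\gen P$.
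\end{definition}

Thus $R_k$ is of finite type, with $P=\varnothing$ and $V=\{1\}$. The reduction to smooth numbers in the next two statements is of a standard kind; compare \cite[\S\S\,4--5]{Mc} and \cite{KK}.

\begin{lemma}\label{lem:density}
Let $P$ be a finite set of primes and $V\subseteq\gen P$.
\begin{enumerate}
\item[(i)] If $M$ has a natural density and its elements have no prime factor in $P$, then $\dd(VM)=w(V)\,\dd(M)$.
\item[(ii)] If $V$ is progression-free, then so is $VM_P$, and
\[
\dd(VM_P)=\delta(P)\,w(V)\prod_{p\notin P}\rho_k(p).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The dilates $vM$, for $v\in V$, are disjoint and have densities $\dd(M)/v$. For finite $V'\subseteq V$, the union of those with $v\notin V'$ has upper density at most $w(V\setminus V')$. This can be made arbitrarily small, as $w(\gen P)=1/\delta(P)$ is finite.

(ii) Along a progression in $VM_P$, the valuations at any $p\notin P$ lie in $E_k$ and are therefore constant. Dividing by the common factor from $M_P$ leaves a progression in $V$, which is impossible.

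By (i), conditions on the valuations at finitely many primes are independent in density. An integer with $v_p(n)\notin E_k$ for some $p>z$ is divisible by $p^2$, and such integers have upper density at most $\sum_{p>z}p^{-2}$. Letting $z\to\infty$ gives $\dd(M_P)=\delta(P)\prod_{p\notin P}\rho_k(p)$, and (i) completes the proof.
\end{proof}

\begin{proposition}\label{prop:var}
For every finite set $P$ of primes,
\[
\delta(P)W(P)\prod_{p\notin P}\rho_k(p)\le\alpha_k\le\delta(P)W(P).
\]
Moreover, every progression-free set has upper logarithmic density at most $\alpha_k$.
\end{proposition}
\begin{proof}
The left inequality is Lemma \ref{lem:density}(ii). Let $A$ be progression-free. For each $m$ with no prime factor in $P$, the set $\{v\in\gen P: vm\in A\}$ is progression-free. Summing over these $m\le x$, we get
\[
\sum_{n\in A,\ n\le x}\frac1n\le W(P)\bigl(\delta(P)+o(1)\bigr)\log x .
\]
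So the upper logarithmic density of $A$ is at most $\delta(P)W(P)$, and it equals $\dd(A)$ whenever the latter exists. This proves the right inequality. The two inequalities show that $\delta(P)W(P)\to\alpha_k$ as $P$ exhausts the primes, which gives the last claim.
\end{proof}

In particular, $\alpha_k$ is unchanged if natural density is replaced by lower asymptotic, logarithmic or upper logarithmic density.

\begin{remark}
No rule that treats the primes separately can beat $R_k$. Indeed, let $E\ne E_k$ be a set of non-negative integers without $k$-term arithmetic progressions. The least element $a$ of the symmetric difference belongs to $E_k$, and $p^{-a}\ge\sum_{b>a}p^{-b}$. Hence $\sum_{b\in E}p^{-b}\le\sum_{b\in E_k}p^{-b}$ for every $p$.
\end{remark}

\section{Beating the greedy set}\label{sec:lower}
Fix a prime $\ell$ and a finite set $P$ of primes, all greater than $\ell^{k-1}$. Put $Q:=P\cup\{\ell\}$ and $u:=\prod_{p\in Q}p^{k-2}$. We will add to the greedy set the elements of
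\[
Y:=\{u\ell\}\cup\{u\ell p:p\in P\},
\]
and delete those of
\[
X:=\{u\ell^a: a=0\text{ or }a\ge2\}\cup\{u\ell^ap^b: p\in P,\ a\ge 2-k,\ b\ge2\}.
\]
Every element of $Y$ has $\ell$-adic valuation $k-1$, so $Y\cap R_k=\varnothing$. The point is that a prime $p\in P$ contributes to the weight of $Y$ in proportion to $1/p$, and to that of $X$ only in proportion to $1/p^2$.

\begin{lemma}\label{lem:free}
The set $V:=\bigl((R_k\cap\gen Q)\setminus X\bigr)\cup Y$ is progression-free.
\end{lemma}
\begin{proof}
Suppose that $V$ contains a progression, of ratio $r$. Since $R_k$ is progression-free, some term lies in $Y$.

If two terms lie in $Y$, then $v_\ell$ equals $k-1$ on the whole progression, and all terms lie in $Y$. But each valuation takes at most two values on $Y$, so it is constant along the progression. This contradicts $r\ne1$.

Hence exactly one term $y$ lies in $Y$, and the others lie in $R_k$. If $q$ is a prime not dividing $y/u$, then $v_q(y)\in E_k$. All the valuations at $q$ are then in $E_k$, so $v_q(r)=0$. If $q$ divides $y/u$, then $v_q(y)=k-1\notin E_k$, so $v_q(r)\ne0$. There are thus two possibilities:
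\[
y=u\ell,\quad r=\ell^e,\qquad\text{or}\qquad y=u\ell p,\quad r=\ell^ep^f,
\]
with $e$ and $f$ non-zero integers. In each of the following cases we reverse the progression if necessary and show that $yr$ is a term belonging to $X$. As $yr\notin Y$, this is a contradiction.

\smallskip
\noindent\textsc{Case 1:} $y$ is an end term. Take it to be the first. Since $yr^{k-1}$ is an integer, the exponents in $r$ are at least $-1$, and in particular $1+e$ is either $0$ or at least $2$. If $y=u\ell$, or if $y=u\ell p$ and $f=-1$, then $yr=u\ell^{1+e}\in X$. Otherwise $f\ge1$, and $yr=u\ell^{1+e}p^{1+f}\in X$.

\smallskip
\noindent\textsc{Case 2:} $y$ is not an end term. Take $r>1$. Both $yr$ and $y/r$ are integers, so $|e|\le k-1$. If $y=u\ell$, then $e\ge1$ and $yr=u\ell^{1+e}\in X$. If $y=u\ell p$, then $f\ge1$, because $f\le-1$ would give $r\le\ell^{k-1}/p<1$. Therefore $yr=u\ell^{1+e}p^{1+f}\in X$.
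\end{proof}

\begin{lemma}\label{lem:gain}
If $\sum_{p\in P}1/p\ge3\ell$, then $w(V)\ge w(R_k\cap\gen Q)+1/(2u)$.
\end{lemma}
\begin{proof}
We have $u\,w(Y)=\ell^{-1}\bigl(1+\sum_{p\in P}1/p\bigr)\ge3$. The sum of $1/(n(n-1))$ over $n>\ell^{k-1}$ equals $\ell^{1-k}$, so
\[
u\,w(X)\le1+\frac1{\ell(\ell-1)}+\frac{\ell^{k-1}}{\ell-1}\sum_{p\in P}\frac1{p(p-1)}\le\frac52 .\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
Every set of finite type has density strictly less than $\alpha_k$. In particular, $\alpha_k>\rho_k$ for all $k\ge3$.
\end{theorem}
\begin{proof}
Let $V_0M_{P_0}$ be of finite type, where we may assume $V_0\neq\varnothing$. Choose a prime $\ell$ larger than every element of $P_0$. Since $\sum_p1/p$ diverges, there is a finite set $P$ of primes greater than $\ell^{k-1}$ with $\sum_{p\in P}1/p\ge3\ell$. Define $Q$ and $V$ as above.

The set $V_0V\subseteq\gen{P_0\cup Q}$ is progression-free. Indeed, along a progression in it, the factors from $V_0$ and those from $V$ both form geometric sequences, and so both are constant. Now $\delta(Q)\,w(R_k\cap\gen Q)=\prod_{p\in Q}\rho_k(p)$, so Lemmas \ref{lem:density} and \ref{lem:gain} give
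\[
\alpha_k\ge\dd(V_0VM_{P_0\cup Q})=\frac{w(V)}{w(R_k\cap\gen Q)}\,\dd(V_0M_{P_0})>\dd(V_0M_{P_0}).\qedhere
\]
\end{proof}

\begin{example}
Let $k=3$ and $\ell=2$, and let $P$ be the set of primes in $[11,10^8]$. Only the elements of $X\cap R_3$ are actually deleted. Since $\sum_{c\in E_3}2^{1-c}<3.3816$ and $\sum_{p\ge11}1/(p(p-1))<0.0327$, we have
\[
u\,w(X\cap R_3)<1.3816+3.3816\cdot0.0327<1.4922 .
\]
By \cite[Theorem 5]{RS}, $\sum_{p\le x}1/p>\log\log x+0.2614-1/(2\log^2x)$ for $x>1$. This yields $\sum_{p\in P}1/p>1.997$ and $u\,w(Y)>1.4985$. Finally, $u<4^{10^8}$ and $\delta(Q)\ge10^{-8}$. So $VM_Q$ has no three-term geometric progression, and its natural density exceeds $\rho_3+10^{-10^8}$.
\end{example}

\section{Upper bounds}\label{sec:upper}
We now limit what any such trade can achieve. Fix a finite set $P$ of primes, and call \emph{atoms} the numbers $q=p^{k^i}$ with $p\in P$ and $i\ge0$. Expanding valuations in base $k$, we write each $n\in\gen P$ uniquely as
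\[
n=\prod_qq^{\varepsilon_q(n)},\qquad 0\le\varepsilon_q(n)\le k-1 .
\]
Let $D$ be the set of $n\in\gen P$ with no digit $\varepsilon_q(n)$ equal to $k-1$. If $k$ is prime, then $D=R_k\cap\gen P$. For $x\in D$, put
\[
L(x):=\sum_{j=0}^{k-2}\Biggl(\,\prod_{q\,:\,\varepsilon_q(x)=j}\bigl(1+q^{j+1-k}\bigr)-1\Biggr).
\]
We give $D$ the probability measure proportional to $1/x$, with expectation $\EE$. The digits are then independent, and $\varepsilon_q=j$ has probability $q^{-j}/(1+q^{-1}+\cdots+q^{2-k})$.

\begin{proposition}\label{prop:charge}
We have $W(P)\le w(D)\bigl(1+\EE(L-1)_+\bigr)$.
\end{proposition}
\begin{proof}
Let $V\subseteq\gen P$ be progression-free and $n\in V\setminus D$. Write $n=st^{k-1}$, where $t>1$ is the product of the atoms having digit $k-1$ in $n$. The numbers $s,st,\ldots,st^{k-2}$ lie in $D$ and form a progression with $n$. So one of them, say $x=st^j$, is missing from $V$, and we charge $n$ to $x$.

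Any $n$ charged to $x$ is of the form $xt^{k-1-j}$, where $t$ is a non-empty product of distinct atoms that all have digit $j$ in $x$. The total weight charged to $x$ is therefore at most $L(x)/x$. It follows that
\[
w(V)-w(D)\le\sum_{x\in D\setminus V}\frac{L(x)-1}{x}\le w(D)\,\EE(L-1)_+ .\qedhere
\]
\end{proof}

With $y_q:=q^{\varepsilon_q+1-k}\le1/q$, we have the simple estimate
\begin{equation}\label{eq:L}
L\le\prod_q(1+y_q)-1 .
\end{equation}

\begin{remark}
For prime $k$, it follows that $R_k\cap\gen P$ has maximal weight whenever $\prod_q(1+1/q)\le2$. This applies, for instance, to $k=3$ and $P=\{3,5,7\}$. So a trade can only succeed if the primes involved have a large enough sum of reciprocals.
\end{remark}

\begin{theorem}\label{th:large}
For all $k\ge3$,
\[
\alpha_k=1-2^{-k}-2\cdot3^{-k}+O(4^{-k}).
\]
If $k$ is prime, then $0<\alpha_k-\rho_k\ll k^26^{-k}$.
\end{theorem}
\begin{proof}
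Put $s:=\sum_qy_q$ and $G:=\prod_q(1+y_q)-1-s$. Thus $G$ is the sum of $\prod_{q\in T}y_q$ over the finite sets $T$ of at least two atoms. As $y_q\le1/2$, we have $G\ge(s^2-s/2)/2\ge s-1$. By \eqref{eq:L}, this gives $(L-1)_+\le2G$.

Next, $\EE y_q\le z_q:=(k-1)q^{1-k}$ and $\sum_qz_q\ll1$. By independence,
\[
\EE G\le\exp\Bigl(\sum_qz_q\Bigr)\sum_{q<q'}z_qz_{q'}\ll k^26^{-k},
\]
uniformly in $P$. Propositions \ref{prop:var} and \ref{prop:charge} now yield
\begin{equation}\label{eq:upper}
\alpha_k\le\delta(P)\,w(D)+O(k^26^{-k}).
\end{equation}
For prime $k$ we have $\delta(P)w(D)=\prod_{p\in P}\rho_k(p)$. Letting $P$ exhaust the primes and using Theorem \ref{th:main}, we obtain the second claim.

For arbitrary $k$, no element of $D$ has a valuation equal to $k-1$. Hence $\delta(P)w(D)\le\prod_{p\in P}(1-(p-1)p^{-k})$. On the other hand, \eqref{eq:start} shows that
\[
\alpha_k\ge\rho_k\ge\prod_p\bigl(1-(p-1)p^{-k}-p^{2-2k}\bigr).
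\]
Taken over all primes, both products are $1-2^{-k}-2\cdot3^{-k}+O(4^{-k})$. With \eqref{eq:upper}, this proves the first claim.
\end{proof}

By comparison, the upper bound in \cite{NO} has the form $1-2^{-k}+O(4^{-k})$. For $k=3$, the atoms $2$, $3$ and $5$ need individual treatment.

\begin{theorem}\label{th:three}
We have $\alpha_3\le\frac{25}{24}\,\rho_3<\frac34$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:var} and \ref{prop:charge}, it is enough to show that $\EE(L-1)_+\le1/24$ whenever $P\supseteq\{2,3,5\}$. Each atom $q$ has digit $1$ with probability $1/(q+1)$. Let $d$ be the product of those atoms among $2,3,5$ that have digit $1$. It takes each value $d\mid30$ with probability $(30/d)/72$. Put
\[
b_d:=\prod_{p\mid d}\Bigl(1+\frac1p\Bigr),\qquad c_d:=\prod_{p\mid 30/d}\Bigl(1+\frac1{p^2}\Bigr),\qquad F:=\prod_{q\ge7,\ \varepsilon_q=1}\Bigl(1+\frac1q\Bigr).
\]
Then $F\ge1$, and $F$ is independent of $d$. Moreover,
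\[
\prod_{q\ge7}(1+q^{-2})\le\frac9{13}\prod_{i\ge0}\frac{\zeta(2\cdot3^i)}{\zeta(4\cdot3^i)}<1.0702,
\]
so that $L-1\le Z_d:=b_dF+1.0702\,c_d-3$.

We need the first two moments of $F$. The factor of $F$ at $q$ has mean $1+1/(q(q+1))$ and variance $1/(q(q+1)^2)$. The product of these means over all atoms $q=p^{3^i}$ belonging to one prime $p$ is $1/\rho_3(p)$. Removing the atoms $2$, $3$, $5$, we find
\[
\EE F\le\frac67\cdot\frac{12}{13}\cdot\frac{30}{31}\cdot\frac1{\rho_3}<1.0639 .
\]
The atoms $7,8,11,13,17,19$ contribute less than $0.005113$ to the sum of the variances. The remaining odd atoms contribute at most $\frac12\int_{21}^\infty x^{-3}\,dx=1/1764$, and the remaining even atoms less than $10^{-8}$. The sum is thus below $0.0057$, and
\[
\operatorname{Var}F\le1.0639^2\,(e^{0.0057}-1)<0.0065 .
\]

For $d=1,2,3,5$, the mean of $Z_d$ is at most $-0.39$, $-0.167$, $-0.19$, $-0.236$, respectively. In these cases we use that a random variable with mean $\mu$ and variance $\sigma^2$ satisfies
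\[
\EE Z_+\le\tfrac12\bigl(\mu+\sqrt{\mu^2+\sigma^2}\,\bigr),
\]
a bound that increases with $\mu$ and $\sigma$. For $d=6,10,15,30$ we use instead
\[
\EE(Z_d)_+\le0.0639\,b_d+(b_d+1.0702\,c_d-3)_+ .
\]
The results, rounded up, are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
d&1&2&3&5&6&10&15&30\\\hline
b_d&1&\frac32&\frac43&\frac65&2&\frac95&\frac85&\frac{12}5\\
c_d&\frac{13}9&\frac{52}{45}&\frac{13}{10}&\frac{25}{18}&\frac{26}{25}&\frac{10}9&\frac54&1\\
\EE(Z_d)_+\le&.0042&.0196&.0142&.0096&.2409&.1151&.1023&.6236
\end{array}
\]
Multiplying the last row by $30/d$ and adding gives $2.9976$. Therefore $\EE(L-1)_+<3/72=1/24$.
\end{proof}

\section{Extremal sets}\label{sec:extremal}
Although no set of finite type is optimal, an optimal set can be assembled from a sequence of them. We pass from each to the next in many small steps, so that the natural density survives.

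\begin{theorem}\label{th:attained}
There is a progression-free set of natural density $\alpha_k$.
\end{theorem}
\begin{proof}
Let $P_j$ consist of the first $j$ primes, put $M_j:=M_{P_j}$, and let $m_j(n)$ be the largest divisor of $n$ with no prime factor in $P_j$. By Proposition \ref{prop:var}, there are sets of finite type $A_j=V_jM_j$, with $V_j\subseteq\gen{P_j}$, such that $\dd(A_j)\to\alpha_k$.

For $j\ge2$, split $M_j$ into sets $M_{j,1},\ldots,M_{j,j}$ according to position modulo $j$ in its increasing enumeration. Each of these has density $\dd(M_j)/j$. Let $N_{j,i}$, for $1\le i\le j$, be integers that increase strictly in the lexicographic order of $(j,i)$; they will be chosen below. Put
\[
U_j:=\bigcup_{i=1}^j\{m\in M_{j,i}:m>N_{j,i}\}.
\]
Let $J(n)$ be the largest $j\ge2$ with $m_j(n)\in U_j$, or $1$ if there is none. We define
\[
A:=\{n\in\NN:n\in A_{J(n)}\}.
\]

Suppose that $A$ contains a progression, and let $j$ be the largest value of $J$ on it. At every prime outside $P_j$, all terms have valuation in $E_k$. So $m_j$ is constant on the progression, and hence so is $J$. The progression then lies in $A_j$, which is absurd.

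To compute the density, fix $(j,i)$ with $j\ge3$, and let $N^-$ and $N^+$ be the thresholds immediately before and after $N_{j,i}$. Define
\begin{align*}
B&:=\Bigl\{n\in A_j:m_j(n)\in\bigcup_{h<i}M_{j,h}\Bigr\}\cup\Bigl\{n\in A_{j-1}:m_j(n)\in\bigcup_{h\ge i}M_{j,h}\Bigr\},\\
C&:=\{n\in\NN:m_j(n)\in M_{j,i}\ \text{ or }\ m_j(n)\le N^-\}.
\end{align*}
The set $A_{j-1}$ is also of the form $V'M_j$ with $V'\subseteq\gen{P_j}$. By Lemma \ref{lem:density}(i), $\dd(B)$ is therefore a convex combination of $\dd(A_{j-1})$ and $\dd(A_j)$, while $\dd(C)\le1/j$.

We claim that $A$ and $B$ agree on $[1,N^+)\setminus C$. Let $n\in A\cup B$ lie in this set. Then $J(n)\le j$, and $m_j(n)\in M_{j,h}$ for some $h\ne i$. If $h<i$, then $m_j(n)>N^-\ge N_{j,h}$, so $J(n)=j$. If $h>i$, then $m_j(n)<N^+\le N_{j,h}$, so $J(n)<j$. In this case $m_{j-1}(n)\in M_{j-1}$, whether $n$ is in $A$ or in $B$. Since $m_{j-1}(n)\ge m_j(n)>N^-$, we get $J(n)=j-1$. Either way, $n\in A$ if and only if $n\in B$, as claimed.

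The sets $B$ and $C$ depend only on the thresholds before $N_{j,i}$. We can thus choose $N_{j,i}$ so large that, for all $x\ge N_{j,i}$, the proportion of $[1,x]$ in $B$ is within $1/j$ of $\dd(B)$, and the proportion in $C$ is at most $2/j$. For $N_{j,i}\le x<N^+$, the proportion of $[1,x]$ in $A$ is then within $3/j$ of $\dd(B)$. Hence $\dd(A)=\alpha_k$.
\end{proof}

The numerical bounds of Theorem \ref{th:three} and \cite{Mc} leave room for $\alpha_3=\overline\alpha_3$. We exclude this with the help of a result of McNew. Let $k=3$, let $P$ be the set of primes up to an integer $s\ge2$, and let $g(x)$ be the largest size of a progression-free subset of $\gen P\cap[1,x]$. After partial summation, \cite[Theorem 4.2 and the proof of Theorem 5.1]{Mc} states that
\begin{equation}\label{eq:mcnew}
\overline\alpha_3\ge\delta(P)\,I\prod_{p>s}\rho_3(p),\qquad\text{where }I:=\int_1^\infty\frac{g(x)}{x^2}\,dx .
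\end{equation}

\begin{theorem}\label{th:gap}
We have $\alpha_3<\overline\alpha_3$.
\end{theorem}
\begin{proof}
Let $s\ge11$, let $V\subseteq\gen P$ be progression-free, and put $f(x):=|V\cap[1,x]|$. Then $f\le g$ and $w(V)=\int_1^\infty f(x)x^{-2}\,dx$.

We claim that $f(j)<g(j)$ for some integer $j\le12$. Suppose not. Then $1,2,3\in V$, and so $4,9\notin V$. Since $\{1,2,3,5,6,7,8\}$ is progression-free, we must have $6\in V$, whence $12\notin V$ and $f(12)\le9$. However, the only increasing progressions in $[1,12]$ are
\[
(1,2,4),\quad(1,3,9),\quad(2,4,8),\quad(3,6,12),\quad(4,6,9).
\]
Each contains $3$ or $4$, so $g(12)\ge10$, a contradiction.

Integrating over $[j,j+1)$, we deduce that $W(P)\le I-1/156$. Now $\delta(P)I\le1$ and $\prod_{p>s}\rho_3(p)\ge1-1/s$. Proposition \ref{prop:var} and \eqref{eq:mcnew} therefore give
\[
\overline\alpha_3-\alpha_3\ge\frac{\delta(P)}{156}-\frac1s .
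\]
The right side is positive for large $s$, because $\delta(P)\gg1/\log s$ by Mertens' theorem.
\end{proof}

\section{Closing remarks}\label{sec:closing}
Proposition \ref{prop:charge} uses only progressions with a single term outside $D$. The further constraints among the added elements suggest that Theorem \ref{th:three} is far from sharp, and that $\rho_3$ may agree with $\alpha_3$ to many decimal places.

\begin{question}
Is $\alpha_3<0.72$?
\end{question}

The set in Theorem \ref{th:attained} may change its rule infinitely often, and we do not know whether this can be avoided.

\begin{question}
Is there a progression-free set $A$ of density $\alpha_k$ such that, for every $\varepsilon>0$, some set of finite type differs from $A$ by a set of upper density less than $\varepsilon$?
\end{question}

Finally, the proof of Theorem \ref{th:gap} rests on a configuration specific to three terms.

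\begin{question}
Is $\alpha_k<\overline\alpha_k$ for every $k\ge4$?
\end{question}

\end{document}
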